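\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sm}{\prec\!\prec}

\begin{document}

\title{The exact constant in Rosenthal's inequality and the Kruglov operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a symmetric Banach function space on $[0,1]$ and let $K$ be the Kruglov operator. Astashkin and Sukochev proved that, if $X$ has the Fatou property, the best constant in the Rosenthal-type inequality for sums of independent random variables is equivalent to $\|K\|_{X\to X}$. We show that it is equal to $\|K\|_{X\to X}$. Once infinite series are admitted, this holds in every symmetric space. For mean zero summands equality fails: the best constant lies between $\|K\|_{X\to X}-1$ and $\|K\|_{X\to X}+1$, and neither bound can be improved. We also find the best constant for $l_q$-sums up to an absolute additive error.
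\end{abstract}

\maketitle

\section{Introduction}

To a finite or infinite sequence $\mathbf f=\{f_k\}$ of independent random variables (i.r.v.'s) on $[0,1]$ we attach its disjointification
\[
F(t):=f_k(t-k+1),\qquad k-1<t\le k,
\]
finite sequences being completed by zeros. Let $F^*$ be the decreasing rearrangement of $|F|$, and let $X$ be a symmetric Banach function space on $[0,1]$. We study the best constants in the inequality
\begin{equation}\label{R1}
\Big\|\sum_k f_k\Big\|_X\le C\big(\|F^*\chi_{[0,1]}\|_X+\|F^*\chi_{[1,\infty)}\|_{L_1}\big)
\end{equation}
and, for mean zero i.r.v.'s, in the inequality
\begin{equation}\label{R2}
\Big\|\sum_k f_k\Big\|_X\le D\big(\|F^*\chi_{[0,1]}\|_X+\|F^*\chi_{[1,\infty)}\|_{L_2}\big).
\end{equation}
These are due to Rosenthal \cite{Ros} for $X=L_p$ and to Johnson and Schechtman \cite{JS} for $X\supset L_p$, $p<\infty$. In $L_p$ the constants grow like $p/\ln p$ \cite{JSZ}, and many exact moment bounds, usually with Poisson extremizers, are known \cite{IS,Pi,Sch}.

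For general $X$ the problem is governed by the Kruglov operator $K$. Braverman \cite{Br} connected \eqref{R1} with the Kruglov property in the special case
\begin{equation}\label{supp}
\sum_k\P(f_k\ne0)\le1 .
\end{equation}
Astashkin and Sukochev \cite{AS1} introduced $K$ and removed this restriction. In \cite[Theorem 1]{AS} they proved that the best constant $C$ for finite sums satisfies $C\le\alpha\|K\|_{X\to X}$, and that $C\ge\|K\|_{X\to X}$ if $X$ has the Fatou property. Here $\alpha$ is universal, and their proof gives $\alpha=134$ under \eqref{supp}. They stated an analogous bound for $D$ \cite[Proposition 12]{AS}. Later work extended these inequalities to quasi-Banach spaces, modulars and symmetric sequence norms \cite{ASZ,AT,JSXZ1,JSXZ2}.

The purpose of this paper is to replace equivalence by equality where this is true, and to measure the discrepancy where it is not. We prove that in \emph{every} symmetric space the best constants satisfy
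\[
C=\|K\|_{X\to X},\qquad \|K\|_{X\to X}-1\le D\le\|K\|_{X\to X}+1 .
\]
The upper bound for $D$ is attained in $L_1$, and the lower bound is approached by renormings of $\exp L$. We do not obtain an exact formula for $D$; Remark \ref{noid} shows that Poisson and Gaussian limits do not determine it. Under the Fatou property, finite sums suffice for all these statements. Without it infinite series are indispensable, since \eqref{R1} can hold for all finite sums in a space on which $K$ does not act.

The closest earlier result is due to Jiao, Sukochev, Xie and Zanin \cite[Section 3]{JSXZ1}. They observed that, for nonnegative i.r.v.'s satisfying \eqref{supp}, the sum $\sum f_k$ is majorized by $KF$ in the sense of Hardy and Littlewood. Together with \cite{AS}, this already identifies the constant for such sequences in spaces with the Fatou property. Comparison with the accompanying compound Poisson law is itself classical; see \cite{Pr} and Utev's theorem in \cite[Section 2.1]{Pi}. Our proofs add three things. The term $F^*\chi_{[1,\infty)}$ is absorbed without loss, both in $L_1$ and in $L_2$. Majorization is supplemented by a tail estimate, which makes it usable in all symmetric spaces. Finally, the weak limit used for the lower bound in \cite{AS} is replaced by a single infinite series.

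Section \ref{main} contains the main theorems, stated for a pair of spaces, including a sharpening of \cite[Theorem 2]{AS} on $l_q$-sums. Section \ref{values} computes the constants in concrete spaces and proves that the bounds for $D$ are optimal. Section \ref{compl} treats finite sums and general symmetric sequence norms.

\section{Preliminaries}

\subsection{Symmetric spaces and submajorization}
Lebesgue measure is denoted by $\lambda$. We put
\[
x^*(t)=\inf\{s\ge0:\lambda(|x|>s)\le t\},\qquad x^{**}(t)=\frac1t\int_0^tx^*.
\]
A Banach function space $X$ on $[0,1]$ is \emph{symmetric} if $y\in X$ and $x^*\le y^*$ imply $x\in X$ and $\|x\|_X\le\|y\|_X$. We normalize by $\|1\|_X=1$. For a random variable $x$ on any probability space, $\|x\|_X$ means $\|x^*\|_X$, and is infinite if $x^*\notin X$. The space has the \emph{Fatou property} if $0\le x_n\uparrow x$ implies $\|x_n\|_X\uparrow\|x\|_X$. We use two standard facts \cite[Section II.4]{KPS}. First, $\|x\|_{L_1}\le\|x\|_X$. Second, for $\tau\ge1$,
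\begin{equation}\label{dil}
\P(|x|>s)\le\tau\,\P(|y|>s)\ \ (s>0)\quad\Longrightarrow\quad\|x\|_X\le\tau\|y\|_X .
\end{equation}
The hypothesis in \eqref{dil} is equivalent to $x^*(t)\le y^*(t/\tau)$ for all $t$.

For nonnegative integrable $x,y$ we write $x\sm y$ if $x^{**}\le y^{**}$. Equivalently, $\int(x-s)_+\le\int(y-s)_+$ for all $s\ge0$. Conditioning shows that this relation is preserved by sums of independent nonnegative variables. The map $x\mapsto x^{**}(t)$ is subadditive, and $x^{**}(t)\le s+t^{-1}\E(x-s)_+$ for $x\ge0$ and $s\ge0$.

The norm of a symmetric space need not be monotone with respect to $\sm$. We shall therefore also use the following relation:
\[
x\preceq_0y\quad\text{if, for each }\tau>1,\quad x^*(t)\le\tau y^*(t/\tau)\ \text{ for all sufficiently small }t>0 .
\]

\subsection{The Kruglov operator}
Let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed on $[0,1]$. Let $N$ be a Poisson variable with parameter $1$, independent of them. The Kruglov operator is
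\[
Kf:=\sum_{i=1}^Nf(\omega_i).
\]
It is positive and linear, $K1=N$, and
\begin{equation}\label{cf}
\E e^{i\theta Kf}=\exp\int_0^1(e^{i\theta f}-1).
\end{equation}
The space $X$ has the \emph{Kruglov property} if $K$ maps $X$ into itself. For $1\le q<\infty$ we put $K_qf:=(K|f|^q)^{1/q}$ and
\[
\|K_q\|_{X\to Y}:=\sup\{\|K_qf\|_Y:\|f\|_X\le1\}\in(0,\infty].
\]
Clearly $\|K_1\|_{X\to Y}=\|K\|_{X\to Y}\ge\|N\|_Y$.

\subsection{Disjointification}\label{disj}
Throughout the paper,
\[
h:=F^*\chi_{[0,1]},\qquad T(t):=F^*(t+1)\ \ (t>0),\qquad b_q:=\|T\|_{L_q(0,\infty)}.
\]
Only joint distributions matter, so we may assume that $f_k=F(\omega_k+k-1)$. In the same way every function $G$ on $(0,\infty)$ \emph{generates} a sequence of i.r.v.'s $G(\omega_k+k-1)$, which depends linearly on $G$ and has disjointification $G$. If $b_q<\infty$ for some $q<\infty$, there is a set $A$ with $\lambda(A)=1$, $(F\chi_A)^*=h$ and $(F\chi_{A^c})^*=T$ a.e.

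\section{Kruglov operator and the best constants}\label{main}

Let $X,Y$ be symmetric spaces and $1\le q<\infty$. Denote by $C_q(X,Y)\in(0,\infty]$ the least constant in
\[
\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_Y\le C\,(\|h\|_X+b_q),
\]
where $\mathbf f$ ranges over all sequences of i.r.v.'s with $\|h\|_X+b_q<\infty$. Thus $C_1(X,X)$ is the best constant in \eqref{R1}. Similarly, $D(X,Y)$ is the least constant in
\[
\Big\|\sum_kf_k\Big\|_Y\le D\,(\|h\|_X+b_2)
\]
for mean zero i.r.v.'s; the proof of Theorem \ref{T2} shows that the series converges a.s. In this section $\|K\|$ and $\|K_q\|$ are norms from $X$ to $Y$.

\begin{theorem}\label{T1}
For arbitrary symmetric spaces $X$ and $Y$,
\[
C_1(X,Y)=\|K\|_{X\to Y}.
\]
The constant is unchanged if only nonnegative sequences satisfying \eqref{supp} are considered. If $Y$ has the Fatou property, these sequences may also be taken finite.
\end{theorem}

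We need three lemmas. The first is a special case of the uniform majorization principle of Kalton and Sukochev \cite{KS}; we give a direct proof.

\begin{lemma}\label{norm}
Let $x,y\ge0$ and $y\in Y$. If $x\sm y$ and $x\preceq_0y$, then $\|x\|_Y\le\|y\|_Y$.
\end{lemma}

\begin{proof}
We may assume that $x=x^*$ and $y=y^*\neq0$. Fix $m\in\mathbb N$, and put $\tau=1+1/m$ and $z(t)=\tau y(t/\tau)$. Then $z\ge\tau y$, and $x\le z$ on $(0,\delta]$ for some $\delta\in(0,1)$. Choose $n$ so large that $m/n<\delta$ and $\int_{m/n}^\delta z\ge\int_0^\delta y$. For $m\le j<n$ let $x_j=x(j/n)$ and $z_j=z(j/n)$. We claim that
\[
\sum_{j=m}^kx_j\le\sum_{j=m}^kz_j\qquad(m\le k<n).
\]
If $k/n\le\delta$, this holds termwise. Otherwise
\[
\frac1n\sum_{j=m}^kx_j\le\int_0^{k/n}x\le\int_0^{k/n}y\le\int_{m/n}^{k/n}z\le\frac1n\sum_{j=m}^kz_j .
\]
By the classical description of weak majorization \cite{MOA}, the vector $(x_j)$ is dominated coordinatewise by a convex combination of permutations of $(z_j)$.

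Let $w=z$ on $(0,m/n)$, and $w=z_j$ on $[j/n,(j+1)/n)$ for $m\le j<n$. Then $x$ is dominated by a finite convex combination of functions equimeasurable with $w$. Hence $\|x\|_Y\le\|w\|_Y$. Since $(j+1)/\tau\le j$ for $j\ge m$, we have $w(t)\le z(t/\tau)=\tau y(t/\tau^2)$. By \eqref{dil}, $\|x\|_Y\le\tau^3\|y\|_Y$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{upper}
Let $f_k\ge0$ be i.r.v.'s with $b_1<\infty$. Put $S=\sum_kf_k$, and $g=h+b_1$ on $[0,1]$. Then
\begin{itemize}
\item[(i)] $S\sm Kg$, provided that $h\in L_1$;
\item[(ii)] $S\preceq_0Kg$.
\end{itemize}
\end{lemma}

\begin{proof}
The series converges a.s., because $\sum_k\E\min(f_k,1)\le1+b_1$. We assume $F\ne0$.

(i) Let $f\ge0$ be integrable, and let $\Sigma_j$ be the sum of $j$ independent copies of $f$. For $s\ge0$ put $a_j=\E(\Sigma_j-s)_+$. The increments $a_{j+1}-a_j$ are nondecreasing, by convexity and positivity. Jensen's inequality gives $a_1\le\E a_N$, that is, $f\sm Kf$ (cf.\ \cite{JSXZ1}). Consequently
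\[
\sum_{k\le n}f_k\sm\sum_{k\le n}Z_k,
\]
where the $Z_k$ are independent and $Z_k$ is distributed as $Kf_k$.

Extend $g$ by zero to $(0,\infty)$. Since $g\ge h$ and $\int g=\int F$, we have $F\sm g$. Hence the random variables $\xi(t)=F(nt)$ and $\eta(t)=g(nt)$, $0<t\le1$, satisfy $\xi\sm\eta$. Let $N_n$ be Poisson with parameter $n$. By \eqref{cf}, $\sum_{k\le n}Z_k$ is distributed as the sum of $N_n$ independent copies of $\xi$, and $Kg$ as the sum of $N_n$ independent copies of $\eta$. Conditioning on $N_n$ gives $\sum_{k\le n}Z_k\sm Kg$. It remains to let $n\to\infty$.

(ii) Put $\ell(t)=\ln(1/t)/\ln\ln(1/t)$ for small $t$. Let $W$ be a sum of i.r.v.'s with values in $[0,s]$, with $\mu=\E W/s<\infty$. For $x\ge1$ we have $\P(W\ge sx)\le x^{-x}\E x^{W/s}\le x^{-x}e^{\mu(x-1)}$, whence
\begin{equation}\label{asy1}
\limsup_{t\to0}W^*(t)/\ell(t)\le s.
\end{equation}
If $0<s<\|g\|_\infty$, then $Kg\ge sK\chi_{\{g>s\}}$, and $K\chi_{\{g>s\}}$ is Poisson with parameter $u=\lambda(g>s)>0$. So $\P(Kg\ge sn)\ge e^{-1}u^n/n!$, whence
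\begin{equation}\label{asy2}
\liminf_{t\to0}(Kg)^*(t)/\ell(t)\ge\|g\|_\infty .
\end{equation}
If $F$ is bounded, (ii) follows from \eqref{asy2} and from \eqref{asy1} with $W=S$ and $s=\|F\|_\infty$.

Suppose that $F$ is unbounded. Fix $\tau>1$, let $\rho=\sqrt\tau$, and choose $s>0$ with $\lambda(F>s)\le\min(1,\ln\rho)$. Put
\[
u_k=(f_k-s)_+,\qquad U=\sum_ku_k,\qquad W=\sum_k\min(f_k,s),\qquad p_k=\P(u_k\ne0).
\]
The variable $Ku_k$ is compound Poisson with total intensity $p_k$. Keeping only the terms with at most one jump, we see that the law of $u_k$ is at most $e^{p_k}$ times the law of $Ku_k$. Convolve these inequalities, and use \eqref{cf} and $\sum p_k\le\ln\rho$. We obtain
\[
\P(U>x)\le\rho\,\P\big(K((h-s)_+)>x\big)\le\rho\,\P(Kg>x)\qquad(x>0).
\]
Therefore
\[
S^*(t)\le U^*(t/\rho)+W^*(t-t/\rho)\le(Kg)^*(t/\tau)+O(\ell(t)).
\]
By \eqref{asy2} the last term is $o((Kg)^*(t))$, and (ii) follows.
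\end{proof}

The next lemma takes the place of the Fatou property.

\begin{lemma}\label{lower}
Let $f\ge0$ be measurable on $[0,1]$, let $\varepsilon>0$ and $1\le q<\infty$. There are numbers $p_k\in(0,\varepsilon]$ with $\sum_{k=1}^\infty p_k=1$ and the following property. Let $f_k=\delta_k\xi_k$, where all the variables $\delta_k,\xi_k$ are independent, $\xi_k$ is distributed as $f$, and $\P(\delta_k=1)=1-\P(\delta_k=0)=p_k$. Then
\[
\|K_qf\|_Y\le(1+\varepsilon)\Big\|\Big(\sum_kf_k^q\Big)^{1/q}\Big\|_Y
\]
in every symmetric space $Y$. The sequence $\{f_k\}$ satisfies \eqref{supp}, and $F^*=f^*$.
\end{lemma}

\begin{proof}
Choose $m\in\mathbb N$ such that $\tau=1+1/m$ satisfies $\tau^2\le1+\varepsilon$. Put $\gamma=1+1/(2m)$ and $c_k=ck^{-\gamma}$, where $c$ is chosen so that $\sum c_k=1$. For an integer $L\ge1/\varepsilon$, let $\{p_k\}$ consist of the numbers $c_k/L$, each repeated $L$ times. Put $M=\sum_k\delta_k$ and $M'=M+\lfloor M/m\rfloor$. We claim that, for large $L$,
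\begin{equation}\label{count}
\P(N\ge n)\le\tau\,\P(M'\ge n)\qquad(n\ge1).
\end{equation}

The $k$th group of $L$ variables $\delta_i$ contains a $1$ with probability at least $1-e^{-c_k}\ge c_k/2$. Hence $\P(M\ge j)\ge(c/2)^j(j!)^{-\gamma}$ for all $L$. Since $M\ge\lceil n/\tau\rceil$ implies $M'\ge n$, we get
\[
\ln\P(M'\ge n)\ge-(\gamma/\tau+o(1))\,n\ln n
\]
uniformly in $L$. Now $\gamma<\tau$ and $\P(N\ge n)\le1/n!$. Thus \eqref{count} holds for $n>n_0$, where $n_0$ does not depend on $L$. By Poisson's theorem, $M\to N$ in law as $L\to\infty$. So \eqref{count} holds also for $n\le n_0$ when $L$ is large.

Let $R_n=(\sum_{i\le n}\xi_i^q)^{1/q}$, and take $N$ independent of the $\xi_i$. Then $K_qf$ is distributed as $R_N$, and $(\sum f_k^q)^{1/q}$ as $R_M$. The sequence $\P(R_n>x)$ is nondecreasing and vanishes at $n=0$. Summation by parts in \eqref{count} gives $\P(R_N>x)\le\tau\P(R_{M'}>x)$. By \eqref{dil}, $\|R_N\|_Y\le\tau\|R_{M'}\|_Y$.

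The vector $(\xi_1,\dots,\xi_{M'})$ contains $m+1$ disjoint consecutive blocks of length $\lfloor M/m\rfloor$. Let $R^{(i)}$ be its $l_q$-norm after the $i$th block is deleted. Each $R^{(i)}$ is distributed as $R_M$, and each coordinate survives at least $m$ of the $m+1$ deletions. By Minkowski's inequality, $mR_{M'}\le\sum_{i=1}^{m+1}R^{(i)}$. Hence $\|R_{M'}\|_Y\le\tau\|R_M\|_Y$, which proves the inequality. The last assertion follows from $\sum p_k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\|K\|<\infty$. Lemma \ref{upper}, applied to $\{|f_k|\}$, and Lemma \ref{norm} give
\[
\Big\|\sum_k|f_k|\Big\|_Y\le\|K(h+b_1)\|_Y\le\|K\|\,(\|h\|_X+b_1).
\]
Conversely, suppose that the inequality holds with a constant $C$ for nonnegative sequences satisfying \eqref{supp}. Lemma \ref{lower} gives $\|Kf\|_Y\le(1+\varepsilon)C\|f\|_X$ for all $0\le f\in X$ and $\varepsilon>0$. Hence $\|K\|\le C$. If $Y$ has the Fatou property, the inequality for finite nonnegative sequences implies that for infinite ones.
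\end{proof}

We turn to mean zero variables.

\begin{theorem}\label{T2}
For arbitrary symmetric spaces $X$ and $Y$,
\[
\|K\|_{X\to Y}-1\le D(X,Y)\le\|K\|_{X\to Y}+1 .
\]
If $Y$ has the Fatou property, the same bounds hold for the best constant over finite sequences.
\end{theorem}

We use Bennett's estimate \cite{Be}. Let $\psi(x)=e^x-1-x$. Then $\psi(x)\le\psi(|x|)$, and $\psi(cx)\le c^2\psi(x)$ for $0\le c\le1$ and $x\ge0$. Also $\E e^{v-\E v}=e^{-\E v}(1+\E v+\E\psi(v))\le e^{\E\psi(v)}$. So, if the $v_k$ are independent and $V=\sum(v_k-\E v_k)$ converges a.s., then
\begin{equation}\label{Ben}
\E e^{\theta|V|}\le2\exp\sum_k\E\psi(\theta|v_k|)\qquad(\theta>0).
\end{equation}

\begin{lemma}\label{small}
Let $v_k$ be i.r.v.'s with $|v_k|\le1$ and $\sum\E v_k^2\le1$. Then $V=\sum(v_k-\E v_k)$ satisfies $\|V\|_Y\le\|N\|_Y+1$ in every symmetric space $Y$.
\end{lemma}

\begin{proof}
We first show that
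\begin{equation}\label{stop}
\E(|V|-n)_+\le\frac1{e\,n!}=\P(N=n)\qquad(n=1,2,\dots).
\end{equation}
For $n=1,2$ this follows from $(|V|-n)_+\le V^2/(4n)$ and $\E V^2\le1$. For $n\ge3$ take $\theta=\ln(n+1)$. By \eqref{Ben}, $\E e^{\theta|V|}\le2e^{\psi(\theta)}=2e^{n-\theta}$. Since $x_+\le e^{\theta x-1}/\theta$ and $(n+1)^{n+1}\ge en^{n+1}$,
\[
\E(|V|-n)_+\le\frac{2e^{n-1}}{(n+1)^{n+1}\ln(n+1)}\le\frac{2}{\sqrt n\,\ln(n+1)}\cdot\frac{e^{n-2}}{n^{n+1/2}} .
\]
The first factor on the right is less than $1$. The second is at most $1/(e\,n!)$, because $n!\le e\,n^{n+1/2}e^{-n}$. This proves \eqref{stop}.

By \eqref{stop} and $\E|V|\le1$, the inequality $\E(|V|-s)_+\le\E(N+1-s)_+$ holds at all integers $s\ge0$. Its left side is convex in $s$, and its right side is linear between consecutive integers. Hence $|V|\sm N+1$.

Also, \eqref{stop} gives $\P(|V|>n+1)\le\P(N\ge n)$ for $n\ge1$, so that $V^*\le N^*+2$. Since $N$ is unbounded, $|V|\preceq_0N+1$. Apply Lemma \ref{norm}.
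\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\|h\|_X+b_2<\infty$. We choose a truncation level $a\ge0$ as follows. If $\lambda(T>0)\le1$, let $a=0$. Otherwise the continuous function $s\mapsto\int\min(T/s,1)^2$ exceeds $1$ for small $s$ and tends to $0$ at infinity, and we let $a>0$ be a point where it equals $1$. In both cases
\[
\|\min(T,a)\|_{L_2}=a,\qquad\lambda(T>a)\le1 .
\]
Put $d=\int(T-a)_+$. By the Cauchy--Schwarz inequality, $d^2\le\int(T-a)_+^2$. Hence
\begin{equation}\label{key}
b_2^2=\int\min(T,a)^2+2a\int(T-a)_++\int(T-a)_+^2\ge(a+d)^2 .
\end{equation}

With $A$ as in Section \ref{disj}, put
\[
F_2=\operatorname{sign}(F)\min(|F|,a)\chi_{A^c},\qquad F_1=F-F_2 .
\]
Let $\{u_k\}$ and $\{v_k\}$ be the sequences generated by $F_1$ and $F_2$. Then
\[
F_1^*\chi_{[0,1]}=h,\qquad\int_1^\infty F_1^*=d,\qquad|v_k|\le a,\qquad\sum_k\E v_k^2=a^2 .
\]
Since $\E f_k=0$,
\[
\sum_kf_k=\sum_ku_k-\sum_k\E u_k+\sum_k(v_k-\E v_k),
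\]
and the three series on the right converge a.s. The first has $Y$-norm at most $\|K\|(\|h\|_X+d)$, by Theorem \ref{T1}. The second is a constant of modulus at most $\|h\|_{L_1}+d\le\|h\|_X+d$. The third has $Y$-norm at most $a(\|K\|+1)$, by Lemma \ref{small}. Adding, and using \eqref{key}, we get
\[
\Big\|\sum_kf_k\Big\|_Y\le(\|K\|+1)(\|h\|_X+d+a)\le(\|K\|+1)(\|h\|_X+b_2).
\]

For the lower bound let $f\ge0$, $\|f\|_X=1$, and $\mu=\int f\le1$. Take $\{f_k\}$ from Lemma \ref{lower} with $q=1$. Let $G$ be the disjointification of the mean zero variables $f_k-p_k\mu$. Then $G^*\le f^*+\varepsilon$ on $[0,1]$. Outside a set of measure at most $1$, the function $G$ equals $-p_k\mu$ on $(k-1,k]$. Therefore $\int_1^\infty(G^*)^2\le\sum p_k^2\le\varepsilon$, and
\begin{equation}\label{low}
\Big\|\sum_kf_k-\mu\Big\|_Y\le D(X,Y)\,(1+\varepsilon+\sqrt\varepsilon).
\end{equation}
By Lemma \ref{lower}, the left side is at least $\|Kf\|_Y/(1+\varepsilon)-1$. Let $\varepsilon\to0$ and take the supremum over $f$.

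If $D$ is the constant for finite sequences, the same argument gives $\|\sum_{k\le n}f_k\|_Y\le D(1+\varepsilon+\sqrt\varepsilon)+1$ for all $n$. Under the Fatou property we may let $n\to\infty$.
\end{proof}

Theorem 2 of \cite{AS} asserts that $C_q\le\beta\|K\|^{1/q}$ with a universal $\beta$. We show that one can take $\beta=1$, and that the true size of $C_q$ is given by $K_q$.

\begin{theorem}\label{T3}
Let $1\le q<\infty$ and suppose that $\|x\|_Y\le\|x\|_X$ for all $x\in X$. Then
\[
\|K_q\|_{X\to Y}\le C_q(X,Y)\le\min\big\{\|K\|_{X\to Y}^{1/q},\ \|K_q\|_{X\to Y}+2^{1/q}\big\}.
\]
\end{theorem}

\begin{proof}
The lower bound follows from Lemma \ref{lower}. For the upper bounds we assume $f_k\ge0$ and write $R=(\sum f_k^q)^{1/q}$.

Fix $b>b_q$ and put $\varphi(x)=\min(x,x^q/b^{q-1})$. The disjointification of $\{\varphi(f_k)\}$ has rearrangement $\varphi(F^*)$. This function is at most $h$ on $[0,1]$, and its integral over $[1,\infty)$ is at most $b$. By Theorem \ref{T1},
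\[
\Big\|\sum_k\varphi(f_k)\Big\|_Y\le\|K\|(\|h\|_X+b).
\]
The variable $H=\sup_kf_k$ satisfies $H^*\le h$, and $R^q\le(H+b)^{q-1}\sum\varphi(f_k)$. H\"older's inequality in Banach lattices \cite[Proposition 1.d.2]{LT} yields $\|R\|_Y\le\|K\|^{1/q}(\|h\|_X+b)$. Letting $b\downarrow b_q$ proves the first upper bound.

Now put $b=b_q$ and $g=(h^q+b^q)^{1/q}\le h+b$. Lemma \ref{upper}(ii), applied to $\{f_k^q\}$, gives $R\preceq_0K_qg$. Fix $t\in(0,1)$ and let $s=h(t)$. Then $R\le U+W^{1/q}$, where
\[
U=\sum_k(f_k-s)_+,\qquad W=\sum_k\min(f_k,s)^q .
\]
We have $U^{**}(t)\le\E U/t=h^{**}(t)-s$. By Lemma \ref{upper}(i),
\[
W\sm Z:=K\big(\min(h,s)^q+b^q\big)\le K(g^q).
\]

The variable $Z$ is the value at time $1$ of a compound Poisson process of rate $1$, with jumps in $[0,\beta]$, where $\beta=s^q+b^q$. When this process first exceeds a level $x\ge0$, it overshoots by at most $\beta$. By the strong Markov property, its further increment up to time $1$ has conditional mean at most $\beta$. Hence $\E(Z-x)_+\le2\beta\,\P(Z>x)$. Taking $x=Z^*(t)$, we get $Z^{**}(t)\le Z^*(t)+2\beta$. By Jensen's inequality,
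\[
(W^{1/q})^{**}(t)\le Z^{**}(t)^{1/q}\le(K_qg)^*(t)+2^{1/q}(s+b).
\]
Since $s\le h^{**}(t)$, we conclude that
\[
R^{**}(t)\le(K_qg)^{**}(t)+2^{1/q}(h^{**}(t)+b).
\]
So the decreasing function $y=(K_qg)^*+2^{1/q}(h+b)$ satisfies $R\sm y$ and $R\preceq_0y$. Lemma \ref{norm} gives $\|R\|_Y\le(\|K_q\|+2^{1/q})(\|h\|_X+b)$.
\end{proof}

Since $\|K_q\|\ge1-1/e$, the theorem shows that $C_q\asymp\|K_q\|$ uniformly in $q$, $X$ and $Y$. Equivalence with constants depending on $q$ can be obtained, under the Fatou property, by applying \cite{ASZ} to spaces of $q$th powers. We do not claim that the term $2^{1/q}$ is optimal.

\section{Values of the constants in concrete spaces}\label{values}

Write $C_q(X)=C_q(X,X)$ and $D(X)=D(X,X)$. The Lorentz space $\Lambda(t^{1/p})$ carries the norm $\int_0^\infty\P(|x|>s)^{1/p}\,ds$. The next result replaces the orders of growth in \cite[Theorems 7 and 13]{AS} by exact values, for $L_p$ and $\Lambda(t^{1/p})$. For $q=1$ and $p\ge2$, its first formula also follows from the exact moment bounds in \cite{IS,Sch}.

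\begin{proposition}
For $1\le p,q<\infty$,
\[
C_q(L_p)=\max\big\{1,(\E N^{p/q})^{1/p}\big\},\qquad C_1\big(\Lambda(t^{1/p})\big)=\sum_{n\ge1}\P(N\ge n)^{1/p}.
\]
\end{proposition}

\begin{proof}
Conditioning on $N$ and using Jensen's inequality, we get $Kf\sm Nf(\omega_1)$ for $f\ge0$. In $L_p$ this gives $\|Kf\|\le\|N\|\,\|f\|$. In $\Lambda(t^{1/p})$ it gives the same bound for indicators, and then for all $f\ge0$ by the formula $f=\int_0^\infty\chi_{\{f>s\}}\,ds$. Since $K1=N$, in both spaces $\|K\|=\|N\|$. Theorem \ref{T1} now settles the case $q=1$.

For $q\le p$, apply this case in $L_{p/q}$ to $\{|f_k|^q\}$. We obtain $C_q(L_p)\le(\E N^{p/q})^{1/p}$, and equality holds by Theorem \ref{T3}, because $K_q1=N^{1/q}$.

For $q>p$, let $\mathbf u$ and $\mathbf v$ be generated by $F\chi_A$ and $F\chi_{A^c}$. Then
\[
\big\|\,\|\mathbf f\|_{l_q}\big\|_{L_p}\le\big\|\,\|\mathbf u\|_{l_p}\big\|_{L_p}+\big\|\,\|\mathbf v\|_{l_q}\big\|_{L_q}=\|h\|_{L_p}+b_q .
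\]
A single summand shows that the constant $1$ is best possible. In this case $\E N^{p/q}\le1$.
\end{proof}

We now show that both bounds of Theorem \ref{T2} are optimal.

\begin{theorem}\label{opt}
\textup{(i)} $D(L_1)=2=\|K\|_{L_1\to L_1}+1$.

\textup{(ii)} For each $\theta\ge2$ there is a symmetric space $X$ such that
\[
D(X)\le\|K\|_{X\to X}-1+2/\theta<\infty .
\]
\end{theorem}

\begin{proof}
(i) Theorem \ref{T2} gives $D(L_1)\le2$. Apply \eqref{low} with $f=u^{-1}\chi_{[0,u]}$. The sum $S=\sum f_k$ has mean $1$, and $\P(S\ne0)\le u$. So $\E|S-1|=2\E(1-S)_+\ge2(1-u)$. Let $\varepsilon,u\to0$.

(ii) Put $\kappa=(\theta-1)e^\theta+1$, so that $\kappa\ge\theta$. Let $X$ be the Orlicz space $\exp L$ with the norm
\[
\|x\|_X=\inf_{s>0}\frac{\kappa+\ln\E e^{s|x|}}{s},
\]
known as the entropic value-at-risk of $|x|$ \cite{Ah}. The triangle inequality follows from H\"older's inequality, and $\|1\|_X=1$. The norm is equivalent to the usual one: $\E e^{|x|}\le2$ implies $\|x\|_X\le\kappa+1$, while $\|x\|_X<1$ implies $\E e^{|x|}\le e$. Since $e^s\ge e^\theta(1+s-\theta)$,
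\[
\|K\|_{X\to X}\ge\|N\|_X=\inf_{s>0}\frac{\kappa+e^s-1}{s}\ge e^\theta .
\]

Let $f_k$ be mean zero i.r.v.'s with $\|h\|_X<c$ and $c+b_2\le1$, and put $h_1=h/c$. Since $\|h_1\|_X<1$, there is $s>0$ with $\int_0^1e^{s(h_1-1)}<e^{-\kappa}$. Necessarily $s>\kappa\ge\theta$. Considering $x\le1$ and $x>1$ separately, we see that
\[
\psi(\theta x)\le\psi(\theta)+e^\theta e^{s(x-1)}\qquad(x\ge0).
\]
Hence $\int_0^1\psi(\theta h_1)\le\psi(\theta)+1$. Moreover $T\le\|h\|_{L_1}\le1$. Therefore
\[
\int_0^\infty\psi(\theta|F|)\le c^2(\psi(\theta)+1)+b_2^2\,\psi(\theta)\le\psi(\theta)+1 .
\]
Take $s=\theta$ in the definition of the norm and use \eqref{Ben}. This gives
\[
\Big\|\sum_kf_k\Big\|_X\le\frac{\kappa+\ln2+\psi(\theta)+1}{\theta}=e^\theta-1+\frac{1+\ln2}{\theta}.
\]
Thus $D(X)\le e^\theta-1+2/\theta$. By Theorem \ref{T2}, $\|K\|_{X\to X}$ is finite.
\end{proof}

\begin{remark}\label{noid}
One might expect $D(X)$ to be determined by the centered operator $f\mapsto Kf-\int f$ and the norm of a Gaussian variable. In general it is strictly larger than both norms.

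Let $f_1,f_2$ be independent, equal to $\pm1$ with probability $1/4$ each and to $0$ otherwise. Put $S=f_1+f_2$, so that $\E|S|=3/4$ and $\E S^2=1$. Equip $L_2$ with the symmetric norm
\[
\|x\|_X=\max\Big\{\|x\|_{L_2},\ \frac43\int_0^1x^*S^*\Big\}.
\]
Then $\|1\|_X=1$, $h=1$, $b_2=0$ and $D(X)\ge\|S\|_X=4/3$. We claim that
\[
c:=\sup\{\|Z\|_X:\ Z\text{ infinitely divisible},\ \|Z\|_{L_2}\le1\}<4/3 .
\]
Otherwise there are such variables $Z_n$ with $\int Z_n^*S^*\to1$, and so $Z_n^*\to S^*$ in $L_2$. A subsequence converges in law to a bounded nonconstant infinitely divisible variable, which is impossible. Since $\|Kf-\int f\|_{L_2}=\|f\|_{L_2}\le\|f\|_X$, the centered operator has norm at most $c$. So does a standard Gaussian variable.
\end{remark}

\section{Two complements}\label{compl}

The first complement shows that the last sentence of Theorem \ref{T1} is false without the Fatou property. In particular, that hypothesis cannot simply be deleted from \cite[Theorem 1(i)]{AS}, read as a statement about finite sums.

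\begin{proposition}
There is a symmetric space $X$ without the Kruglov property in which \eqref{R1} holds, with one constant, for all finite sequences of i.r.v.'s.
\end{proposition}

\begin{proof}
Let $Y$ be $\exp L$ with the equivalent norm $\sup_{0<t\le1}x^{**}(t)/\ln(e/t)$. The operator $K$ is bounded in $Y$, since $\E e^{K|f|}=\exp\int(e^{|f|}-1)$. Choose $u_j\downarrow0$ so that, with $t_j=u_j^j$,
\[
u_j\le\frac1{e\,j!},\qquad\int_0^{u_{j+1}}\ln(1/t)\,dt\le t_j .
\]
Let $X$ consist of all $x\in Y$ with $x^{**}(t_j)/\ln(e/t_j)\to0$. This is a closed symmetric subspace of $Y$. Finite sums of its elements belong to it, so Theorem \ref{T1}, applied in $Y$, gives \eqref{R1} for finite sums in $X$.

Put $a_j=\ln(1/u_j)$ and $f=\sum_ja_j\chi_{(u_{j+1},u_j]}$. Then $f(t)\le\ln(1/t)$ and $f^{**}(t_j)\le a_j+1$, whereas $\ln(e/t_j)=ja_j+1$. Hence $f\in X$. On the other hand, $f\ge a_j\chi_{(0,u_j]}$, so
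\[
\P\big(Kf\ge(j-1)a_j\big)\ge\frac{u_j^{j-1}}{e\,(j-1)!}\ge t_j .
\]
Thus $(Kf)^{**}(t_j)\ge(j-1)a_j$, and $Kf\notin X$.
\end{proof}

The second complement concerns the inequality of Montgomery-Smith \cite{M} for symmetric sequence norms. Junge \cite{Ju} showed that in $L_p$ its constant has order $p/\ln p$; for general spaces see \cite{AT,JSXZ2} and the references there. We obtain the constant that is valid for all sequence norms simultaneously, up to an additive error. The counting variable in the proof is taken from \cite{Ju}.

\begin{proposition}
Let $X,Y$ be symmetric spaces with $\|K\|:=\|K\|_{X\to Y}<\infty$. Let $\|\cdot\|_E$ be a symmetric norm on $\mathbb R^n$ with $\|e_1\|_E=1$. Then, for all i.r.v.'s $f_1,\dots,f_n$,
\[
\big\|\,\|(f_k)_{k=1}^n\|_E\big\|_Y\le\|K\|\,\|h\|_X+(\|K\|+3)\,\|(F^*(k))_{k=1}^n\|_E .
\]
If $Y$ has the Fatou property, the coefficient of $\|h\|_X$ cannot be decreased simultaneously for all $n$ and $E$.
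\end{proposition}

\begin{proof}
By Ryff's theorem \cite{Ry}, $|F|=F^*\circ\rho$ for a measure preserving map $\rho$ of $[0,n]$. The variables $\tau_k=\rho(\omega_k+k-1)$ are independent, $|f_k|=F^*(\tau_k)$, and $\sum_k\P(\tau_k\in I)=\lambda(I)$ for intervals $I\subset[0,n]$. Since $\|\cdot\|_E\le\|\cdot\|_{l_1}$, Theorem \ref{T1} shows that the coordinates with $\tau_k<1$ contribute at most $\|K\|\,\|h\|_X$.

Let $Q_m=\#\{k:1\le\tau_k<m+1\}$, and let $\xi$ be the least positive integer such that $Q_m\le\xi m$ for all $m\ge1$. The $i$th largest of the remaining coordinates is at most $F^*(\lceil i/\xi\rceil)$. So their $E$-norm is at most $\xi\,\|(F^*(k))_{k=1}^n\|_E$.

Let $j\ge3$ and $r=e^{j-1}j^{-j}<1/3$. The variable $Q_m$ is a sum of independent indicators with mean at most $m$, so
\[
\P(Q_m\ge jm+1)\le j^{-jm-1}\,\E j^{Q_m}\le r^m/j .
\]
Summing over $m$ and using $j!\le\sqrt j/r$, we get
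\[
\P(\xi\ge j+1)\le\frac r2\le\frac{\sqrt j}{2\,j!}\le\frac1{e\,(j-2)!}\le\P(N+3\ge j+1).
\]
The inequality between the extreme terms is trivial for $j\le2$. Hence $\|\xi\|_Y\le\|N\|_Y+3\le\|K\|+3$. The last assertion follows from Theorem \ref{T1}, applied with $E=l_1^n$ to sequences satisfying \eqref{supp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} A. Ahmadi-Javid, Entropic value-at-risk: a new coherent risk measure, \emph{J. Optim. Theory Appl.} \textbf{155} (2012), 1105--1123.

\bibitem{AS1} S. V. Astashkin and F. A. Sukochev, Series of independent random variables in rearrangement invariant spaces: an operator approach, \emph{Israel J. Math.} \textbf{145} (2005), 125--156.

\bibitem{AS} S. V. Astashkin and F. A. Sukochev, Best constants in Rosenthal-type inequalities and the Kruglov operator, \emph{Ann. Probab.} \textbf{38} (2010), 1986--2008.

\bibitem{ASZ} S. V. Astashkin, F. A. Sukochev and D. Zanin, Disjointification inequalities in symmetric quasi-Banach spaces and their applications, \emph{Pacific J. Math.} \textbf{270} (2014), 257--285.

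\bibitem{AT} S. V. Astashkin and K. E. Tikhomirov, A probabilistic version of Rosenthal's inequality, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 3539--3547.

\bibitem{Be} G. Bennett, Probability inequalities for the sum of independent random variables, \emph{J. Amer. Statist. Assoc.} \textbf{57} (1962), 33--45.

\bibitem{Br} M. Sh. Braverman, \emph{Independent Random Variables and Rearrangement Invariant Spaces}, Cambridge Univ. Press, 1994.

\bibitem{IS} R. Ibragimov and Sh. Sharakhmetov, The best constant in the Rosenthal inequality for nonnegative random variables, \emph{Statist. Probab. Lett.} \textbf{55} (2001), 367--376.

\bibitem{JSXZ1} Y. Jiao, F. Sukochev, G. Xie and D. Zanin, $\Phi$-moment inequalities for independent and freely independent random variables, arXiv:1608.07368.

\bibitem{JSXZ2} Y. Jiao, F. Sukochev, G. Xie and D. Zanin, Rosenthal's inequalities: $\Delta$-norms and quasi-Banach symmetric sequence spaces, arXiv:1910.12482.

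\bibitem{JS} W. B. Johnson and G. Schechtman, Sums of independent random variables in rearrangement invariant function spaces, \emph{Ann. Probab.} \textbf{17} (1989), 789--808.

\bibitem{JSZ} W. B. Johnson, G. Schechtman and J. Zinn, Best constants in moment inequalities for linear combinations of independent and exchangeable random variables, \emph{Ann. Probab.} \textbf{13} (1985), 234--253.

\bibitem{Ju} M. Junge, The optimal order for the $p$-th moment of sums of independent random variables with respect to symmetric norms and related combinatorial estimates, \emph{Positivity} \textbf{10} (2006), 201--230.

\bibitem{KS} N. J. Kalton and F. A. Sukochev, Symmetric norms and spaces of operators, \emph{J. Reine Angew. Math.} \textbf{621} (2008), 81--121.

\bibitem{KPS} S. G. Krein, Yu. I. Petunin and E. M. Semenov, \emph{Interpolation of Linear Operators}, Amer. Math. Soc., 1982.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

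\bibitem{MOA} A. W. Marshall, I. Olkin and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.

\bibitem{M} S. Montgomery-Smith, Rearrangement invariant norms of symmetric sequence norms of independent sequences of random variables, \emph{Israel J. Math.} \textbf{131} (2002), 51--60.

\bibitem{Pi} I. Pinelis, Exact Rosenthal-type bounds, \emph{Ann. Probab.} \textbf{43} (2015), 2511--2544.

\bibitem{Pr} Yu. V. Prokhorov, Strong stability of sums and infinitely divisible laws, \emph{Teor. Veroyatn. Primen.} \textbf{3} (1958), 153--165.

\bibitem{Ros} H. P. Rosenthal, On the subspaces of $L_p$ $(p>2)$ spanned by sequences of independent random variables, \emph{Israel J. Math.} \textbf{8} (1970), 273--303.

\bibitem{Ry} J. V. Ryff, Measure preserving transformations and rearrangements, \emph{J. Math. Anal. Appl.} \textbf{31} (1970), 449--458.

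\bibitem{Sch} G. Schechtman, Extremal configurations for moments of sums of independent positive random variables, in \emph{Banach Spaces and Their Applications in Analysis}, de Gruyter, 2007.

\end{thebibliography}

\end{document}
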